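\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title{The density zero ideal, random reals, and the bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\spr}{\mathfrak{s}(\mathfrak{pr})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ZZ}{\mathcal{Z}_0}
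\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Pset}{\mathcal{P}}
\newcommand{\BS}{\omega^{\omega}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\newcommand{\covz}{\cov^{\ast}(\ZZ)}
\newcommand{\nonz}{\non^{\ast}(\ZZ)}

\begin{document}

\begin{abstract}
Let $\ZZ$ be the ideal of sets of asymptotic density zero.
We sharpen the known bounds on two of its cardinal invariants by proving that $\covz \leq \max\{\bb, \min\{\spr, \cov(\NN)\}\}$ and $\min\{\dd, \max\{\uu, \non(\NN)\}\} \leq \nonz$.
We then show that these bounds cannot be replaced by $\bb$ and $\dd$: each of $\bb < \covz$ and $\nonz < \dd$ is consistent.
Moreover, there is a proper forcing which diagonalizes $\ZZ$ and preserves all unbounded families.
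This answers three questions of Raghavan.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The sets $A \subset \omega$ for which $|A \cap n|/n$ tends to $0$ form an ideal $\ZZ$, called the \emph{density zero ideal}.
It is an $F_{\sigma\delta}$ P-ideal, and it is \emph{tall}: every infinite set has an infinite subset in $\ZZ$.
We are concerned with how hard it is to find an infinite set that is almost disjoint from many members of $\ZZ$.
This is measured by the following cardinals.

\begin{Def}
For a tall ideal $\II$ on a countable set $\Omega$,
\begin{align*}
\cov^{\ast}(\II) &= \min\{|\mathcal{F}| : \mathcal{F} \subset \II \wedge \forall X \in [\Omega]^{\omega}\, \exists Z \in \mathcal{F}\, [\,|X \cap Z| = \aleph_0]\},\\
\non^{\ast}(\II) &= \min\{|\mathcal{G}| : \mathcal{G} \subset [\Omega]^{\omega} \wedge \forall Z \in \II\, \exists X \in \mathcal{G}\, [\,|X \cap Z| < \aleph_0]\}.
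\end{align*}
A forcing \emph{diagonalizes} $\V \cap \II$ if it adds an infinite subset of $\Omega$ whose intersection with each member of $\V \cap \II$ is finite.
\end{Def}

Hern\'andez-Hern\'andez and Hru\v{s}\'ak~\cite{HH} showed that $\covz \leq \non(\MM)$, that $\cov(\MM) \leq \nonz$, and that
\begin{equation}\label{eq:HH}
\begin{aligned}
\min\{\bb, \cov(\NN)\} &\leq \covz \leq \max\{\bb, \non(\NN)\},\\
\min\{\dd, \cov(\NN)\} &\leq \nonz \leq \max\{\dd, \non(\NN)\}.
\end{aligned}
\end{equation}
Raghavan and Shelah~\cite{RS} proved that $\covz \leq \dd$ and $\bb \leq \nonz$.
Raghavan~\cite[Corollaries 30 and 37]{R} strengthened this to
\begin{equation}\label{eq:R}
\covz \leq \max\{\bb, \spr\} \quad\text{and}\quad \min\{\dd, \rr\} = \min\{\dd, \uu\} \leq \nonz.
\end{equation}
Here $\spr \geq \sss$ is the least size of a family of partitions of $\omega$ into infinitely many pieces such that each infinite set has infinite intersection with all pieces of one of the partitions.
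Recently Cie\'slak, Gappo, Mart\'inez-Celis, and Yamazoe~\cite[Theorem 4.58]{CGMY} obtained $\covz \leq \cov(\EE)$ and $\non(\EE) \leq \nonz$, where $\EE$ is the $\sigma$-ideal generated by the closed null sets.

Our first result improves both parts of \eqref{eq:R}.
We prove in Section~\ref{sec:bound} that
\begin{equation}\label{eq:new}
\begin{aligned}
&\covz \leq \max\{\bb, \min\{\spr, \cov(\NN)\}\},\\
&\min\{\dd, \max\{\uu, \non(\NN)\}\} \leq \nonz,
\end{aligned}
\end{equation}
and that $\NN$ may even be replaced by the null ideal of $2^{\cc}$.
Each new bound is consistently better than all of the corresponding bounds listed above at once.

It is natural to ask whether one can go all the way.
Question 38 of \cite{R} asks whether $\covz \leq \bb$, whether $\dd \leq \nonz$, and whether some proper forcing diagonalizes $\V \cap \ZZ$ and preserves all unbounded families.
The background is Laflamme's theorem~\cite{zapping} that every $F_\sigma$ ideal can be diagonalized by a proper $\BS$-bounding forcing.
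This fails for $\ZZ$ by \cite{RS}, and by \cite{R} a Suslin c.c.c.\ forcing which diagonalizes $\V \cap \ZZ$ even adds a dominating real.
Mathias forcings defined from upper and lower density were examined in \cite{LMS} and \cite{Liu}, but the problem of avoiding dominating reals was left open there.

We answer all three questions in Section~\ref{sec:con}.
The proper forcing exists in ZFC.
Furthermore, for any uncountable regular cardinals $\kappa$ and $\lambda$ there is a c.c.c.\ extension in which
\[
\bb \leq \kappa \leq \dd \quad\text{and}\quad \covz = \nonz = \lambda.
\]
So both $\bb < \covz$ and $\nonz < \dd$ are consistent, with arbitrarily large gaps.
In these models the respective inequalities of \eqref{eq:new} are equalities.
We also give an example to show that these results do not extend to all tall analytic P-ideals.

The forcing that we use is Mathias forcing with the positive sets of a density measure along an ultrafilter $\UU$.
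It is studied in Section~\ref{sec:mathias}.
The main new step, Lemma~\ref{lem:main}, says that this forcing preserves an unbounded real under the same combinatorial condition on $\UU$ as the usual Mathias--Prikry forcing does.
Once this is known, the ultrafilters can be built by the methods of Canjar~\cite{Canjar} and of Blass and Shelah~\cite{BS}.

Our notation is as follows.
The symbol $\subset$ allows equality, and ultrafilters are always non-principal ultrafilters on $\omega$.
For $f, g \in \BS$, $f \leq^{\ast} g$ means that $f(n) \leq g(n)$ for all but finitely many $n$.
A function $c$ is \emph{unbounded over} a model if $c \not\leq^{\ast} g$ for all $g$ in that model.
An extension of $\V$ is a forcing extension, possibly $\V$ itself.
Put $J_0 = \{0, 1\}$ and $J_k = [2^k, 2^{k+1})$ for $k > 0$, and let $d_k(A) = |A \cap J_k|/|J_k|$.
It is well known, and easy to check, that $A \in \ZZ$ if and only if $\lim_k d_k(A) = 0$.
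For the classical cardinal invariants and the inequalities between them see \cite{BJ} and \cite{Blass}.

\section{A variant of Mathias forcing}\label{sec:mathias}

Mathias forcing relative to a coideal is a familiar construction (see \cite{CGH}).
The coideal that we need comes from a measure of the kind that appears in Farah's analysis~\cite{Farah} of $\Pset(\omega)/\ZZ$.

\begin{Def}
Let $\UU$ be an ultrafilter.
For $A \subset \omega$ put $\mu_{\UU}(A) = \lim_{k \to \UU} d_k(A)$.
The poset $\QQ(\UU)$ consists of all pairs $\langle s, A\rangle$ with $s \in [\omega]^{<\omega}$, $A \subset \omega$, and $\mu_{\UU}(A) > 0$.
We set $\langle t, B\rangle \leq \langle s, A\rangle$ if $s \subset t$, $B \subset A$, and $t \setminus s \subset A$.
\end{Def}

Note that $\mu_{\UU}$ is a finitely additive probability measure on $\Pset(\omega)$ which vanishes on $\ZZ$.

\begin{Lemma}\label{lem:basic}
Let $\UU$ be an ultrafilter.
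\begin{enumerate}
\item $\langle s, A\rangle$ and $\langle t, B\rangle$ are compatible in $\QQ(\UU)$ if and only if $s \setminus t \subset B$, $t \setminus s \subset A$, and $\mu_{\UU}(A \cap B) > 0$.
\item $\QQ(\UU)$ is c.c.c.
\item $\QQ(\UU)$ diagonalizes $\V \cap \ZZ$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The three requirements in (1) are clearly necessary.
When they hold, $\langle s \cup t, A \cap B\rangle$ is a common extension.

An uncountable antichain would contain infinitely many conditions with the same first coordinate whose second coordinates have measure at least some fixed $\varepsilon > 0$.
By (1) these sets would have pairwise null intersections, which is impossible.
This proves (2).

For (3), let $X$ be the union of the first coordinates of the conditions in the generic filter.
Second coordinates are infinite, so $X$ is infinite by genericity.
If $Z \in \V \cap \ZZ$, then any $\langle s, A\rangle$ has the extension $\langle s, A \setminus Z\rangle$, which forces $X \cap Z \subset s$.
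\end{proof}

Suppose that $\UU \in \V$ and that $\UU' \supset \UU$ is an ultrafilter in an extension $\W$.
Then $\mu_{\UU'}$ extends $\mu_{\UU}$.
So $\QQ(\UU)$, computed in $\V$, is a suborder of $\QQ(\UU')$, computed in $\W$, and by Lemma~\ref{lem:basic}(1) the two posets agree about compatibility.

The next definition is adapted from the characterization by Hru\v{s}\'ak and Minami~\cite{HM} of the filters whose Mathias--Prikry forcing adds no dominating real; see also \cite{GHM}.

\begin{Def}
Let $\XX \subset [\omega]^{<\omega}$.
A set $E \subset \omega$ is \emph{$\XX$-free} if no member of $\XX$ is a subset of $E$.
The family $\XX$ is \emph{$\UU$-positive} if no member of $\UU$ is $\XX$-free.
A \emph{$\UU$-sequence} is a sequence $\bar{\XX} = \langle \XX_n : n \in \omega\rangle$ of $\UU$-positive families.
For $c \in \BS$ and $N \in \omega$ let
\[
\bar{\XX}[c, N] = \bigcup_{n \geq N} \{e \in \XX_n : e \subset c(n)\}.
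\]
Given an ultrafilter $\UU'$, we say that $c$ \emph{captures $\bar{\XX}$ for $\UU'$} if $\bar{\XX}[c, N]$ is $\UU'$-positive for every $N \in \omega$.
\end{Def}

Two observations will be used repeatedly.
First, $[E]^1$ is $\UU$-positive if and only if $E \in \UU$.
Second, if $\bar{\XX}$ is constant with value $\XX$, then $\bar{\XX}[c, N] \subset \XX$, with equality when $c$ is the identity.
So if some function captures $\bar{\XX}$ for $\UU'$, then $\XX$ is $\UU'$-positive; and if $\XX$ is $\UU'$-positive, then the identity captures $\bar{\XX}$ for $\UU'$.

The following two lemmas are a form of the compactness argument of \cite{Canjar} and \cite{BS}.
We include the short proofs.

\begin{Lemma}\label{lem:compact}
\begin{enumerate}
\item Let $\mathfrak{X}$ be a set of subsets of $[\omega]^{<\omega}$.
There is an ultrafilter for which all members of $\mathfrak{X}$ are positive if and only if $\omega$ is not the union of a finite set and finitely many sets each of which is $\XX$-free for some $\XX \in \mathfrak{X}$.
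\item Suppose that $\XX^0, \dotsc, \XX^{r-1}$ are $\UU$-positive and $m \in \omega$.
There is $h \in \omega$ such that whenever $[m, h) \subset E_0 \cup \dotsb \cup E_{r-1}$, there are $i < r$ and $e \in \XX^i$ with $e \subset E_i \cap h$.
\end{enumerate}
\end{Lemma}
\begin{proof}
An ultrafilter is as required in (1) exactly when it is disjoint from the ideal generated by the finite sets and the free sets.
Such an ultrafilter exists if and only if this ideal is proper.

If (2) fails, choose a counterexample for each $h$ and take a limit of a convergent subsequence in $\Pset(\omega)^r$.
This gives sets $E_0, \dotsc, E_{r-1}$ which cover $\omega \setminus m$, where $E_i$ is $\XX^i$-free.
One of them belongs to $\UU$, a contradiction.
\end{proof}

The property of $h$ in (2) refers only to subsets of $h$.
So it persists in every extension.

\begin{Lemma}\label{lem:capture}
Let $\TT$ be a set of $\UU$-sequences.
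There is $H \subset \BS$ with $|H| \leq |\TT| + \aleph_0$ such that the following holds in every extension of $\V$.
If $c \in \BS$ and $\forall h \in H\,[c \not\leq^{\ast} h]$, then there is an ultrafilter $\UU'$ such that $c$ captures every member of $\TT$ for $\UU'$.
\end{Lemma}
\begin{proof}
Consider a finite list $\bar{\XX}^0, \dotsc, \bar{\XX}^{r-1}$ of members of $\TT$, with repetitions allowed.
Let $h(n)$ be the number given by Lemma~\ref{lem:compact}(2) for $\XX^0_n, \dotsc, \XX^{r-1}_n$ and $m = n$.
Let $H$ consist of the functions $h$ obtained from all such lists.

Suppose that $c$ is as in the statement and that there is no suitable $\UU'$.
By Lemma~\ref{lem:compact}(1), $\omega = F \cup E_0 \cup \dotsb \cup E_{r-1}$, where $F$ is finite and $E_i$ is $\bar{\XX}^i[c, N_i]$-free for some $\bar{\XX}^i \in \TT$ and $N_i \in \omega$.
Let $h \in H$ be the function attached to this list.
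Choose $n$ such that $F \subset n$, $n \geq N_i$ for all $i < r$, and $h(n) < c(n)$.
There are $i < r$ and $e \in \XX^i_n$ with $e \subset E_i \cap h(n)$.
Then $e \in \bar{\XX}^i[c, N_i]$, which contradicts the choice of $E_i$.
\end{proof}

We come to the main lemma.
The set of conditions with a given first coordinate is not centered, so the usual analysis of Mathias--Prikry names is not available.
Instead we apply compactness to lower bounds on measures, and we localize these bounds to the members of a countable algebra of sets.

\begin{Lemma}\label{lem:main}
Let $\UU$ be an ultrafilter.
For each $n \in \omega$, let $I_n \subset \omega$ and let $\langle p_{n,j} : j \in I_n\rangle$ enumerate a predense subset of $\QQ(\UU)$.
There is a countable set $\TT$ of $\UU$-sequences such that the following holds in every extension of $\V$:
\begin{itemize}
\item[$(\ast)$] if $\UU' \supset \UU$ is an ultrafilter and $c \in \BS$ captures every member of $\TT$ for $\UU'$, then for each $p \in \QQ(\UU')$ there are infinitely many $n$ such that $p$ is compatible with $p_{n,j}$ for some $j \in I_n \cap c(n)$.
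\end{itemize}
If $\langle p_{n,j} : j \in I_n\rangle$ does not depend on $n$, then the members of $\TT$ are constant sequences.
\end{Lemma}
\begin{proof}
Write $\mu = \mu_{\UU}$ and $p_{n,j} = \langle t_{n,j}, B_{n,j}\rangle$.
Let $\DD$ be the countable subalgebra of $\Pset(\omega)$ generated by the sets $B_{n,j}$.
For $s \in [\omega]^{<\omega}$, $n, m \in \omega$, and $A \subset \omega$ define
\[
R^n_{s,m}(A) = \bigcup\{B_{n,j} : j \in I_n \cap m \wedge s \setminus t_{n,j} \subset B_{n,j} \wedge t_{n,j} \setminus s \subset A\}.
\]
This set belongs to $\DD$ and increases with $m$.
For fixed $s$, $n$, and $m$, it depends only on the intersection of $A$ with the finite set $\bigcup_{j \in I_n \cap m} t_{n,j}$.

\begin{Claim}\label{claim:exhaust}
For all $s$, $n$, and $A$, $\lim_m \mu(A \setminus R^n_{s,m}(A)) = 0$.
\end{Claim}
\begin{proof}
The sets $A_m = A \setminus R^n_{s,m}(A)$ are decreasing.
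Suppose that $\mu(A_m) > \delta > 0$ for all $m$.
We use the standard diagonal argument for density measures.
The sets $E_m = \{k \geq m : d_k(A_m) > \delta\}$ belong to $\UU$, are decreasing, and have empty intersection.
Put
\[
A' = \bigcup\{A_m \cap J_k : m \in \omega \wedge k \in E_m \setminus E_{m+1}\}.
\]
Then $A' \subset A$, and $d_k(A') > \delta$ for all $k \in E_0$.
Also $A' \cap J_k \subset A_m$ whenever $k \in E_m$.
Hence $\mu(A') \geq \delta$, and $\mu(A' \setminus A_m) = 0$ for every $m$.

By predensity, $\langle s, A'\rangle$ is compatible with $p_{n,j}$ for some $j \in I_n$.
By Lemma~\ref{lem:basic}(1), $s \setminus t_{n,j} \subset B_{n,j}$, $t_{n,j} \setminus s \subset A' \subset A$, and $\mu(A' \cap B_{n,j}) > 0$.
The first two facts give $B_{n,j} \subset R^n_{s,j+1}(A)$.
So $A' \cap B_{n,j}$ is contained in the null set $A' \setminus A_{j+1}$, contradicting the third.
\end{proof}

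Fix $s \in [\omega]^{<\omega}$, $D \in \DD$, and a rational $q > 0$.
Let $\XX^{s,D,q}_n$ be the set of all non-empty finite $e \subset \omega$ such that for every $A \subset \omega$,
\begin{equation}\label{eq:X}
\forall k \in e\,[d_k(A \cap D) \geq 2q] \implies \mu\bigl(R^n_{s,\max e}(A) \cap D\bigr) > q.
\end{equation}
Both sides of \eqref{eq:X} depend only on the intersection of $A$ with a fixed finite set.
So if $e \in \XX^{s,D,q}_n$, then \eqref{eq:X} also holds for all $A$ in any extension of $\V$.

\begin{Claim}
Each $\XX^{s,D,q}_n$ is $\UU$-positive.
\end{Claim}
\begin{proof}
Suppose that $E \in \UU$ is $\XX^{s,D,q}_n$-free.
For $i > 0$ let $e_i$ consist of the first $i$ elements of $E$, and choose $A_i$ for which \eqref{eq:X} fails with $e = e_i$.
Let $A$ be the limit in $\Pset(\omega)$ of a convergent subsequence of the $A_i$.
Then $d_k(A \cap D) \geq 2q$ for every $k \in E$, and so $\mu(A \cap D) \geq 2q$.
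Given $m$, there is an $i$ with $\max e_i \geq m$ and $R^n_{s,m}(A) = R^n_{s,m}(A_i)$.
Therefore
\[
\mu\bigl(R^n_{s,m}(A) \cap D\bigr) \leq \mu\bigl(R^n_{s,\max e_i}(A_i) \cap D\bigr) \leq q.
\]
It follows that $\mu(A \setminus R^n_{s,m}(A)) \geq q$ for all $m$, contrary to Claim~\ref{claim:exhaust}.
\end{proof}

Let $\TT$ be the countable set of all sequences $\langle \XX^{s,D,q}_n : n \in \omega\rangle$.
The last sentence of the lemma is clear from the definition.

To verify $(\ast)$, work in an extension, fix $\UU'$ and $c$ as there, and write $\mu' = \mu_{\UU'}$.
Suppose that $\langle s, A\rangle \in \QQ(\UU')$ and $N \in \omega$ are such that $\langle s, A\rangle$ is incompatible with $p_{n,j}$ whenever $n \geq N$ and $j \in I_n \cap c(n)$.
For $i \geq N$ put
\[
S_i = \bigcup_{N \leq n < i} R^n_{s,c(n)}(A).
\]
The sets $S_i$ are increasing and belong to $\DD$.
By Lemma~\ref{lem:basic}(1), $\mu'(A \cap S_i) = 0$ for all $i$.
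Fix a rational $q$ with $0 < 2q < \mu'(A)$.
Since the numbers $\mu'(S_i)$ converge, there is $i \geq N$ such that
\begin{equation}\label{eq:tail}
\forall i' \geq i\,[\mu'(S_{i'} \setminus S_i) < q].
\end{equation}
Let $D = \omega \setminus S_i \in \DD$.
Then $\mu'(A \cap D) = \mu'(A) > 2q$, so the set $E = \{k : d_k(A \cap D) \geq 2q\}$ belongs to $\UU'$.
As $c$ captures $\langle \XX^{s,D,q}_n : n \in \omega\rangle$ for $\UU'$, there are $n \geq N$ and $e \in \XX^{s,D,q}_n$ with $e \subset E \cap c(n)$.
Now \eqref{eq:X}, together with $\max e < c(n)$ and the fact that $\mu'$ agrees with $\mu$ on $\DD$, gives
\[
\mu'\bigl(R^n_{s,c(n)}(A) \cap D\bigr) > q.
\]
But this set is contained in $S_{i'} \setminus S_i$ for $i' = \max\{i, n+1\}$.
This contradicts \eqref{eq:tail}.
\end{proof}

\begin{Def}
Let $\UU$ be an ultrafilter in $\V$ and $\UU'$ an ultrafilter in an extension $\W$.
We write $\UU \sqsubseteq \UU'$ if every $\UU$-positive family from $\V$ is $\UU'$-positive in $\W$.
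\end{Def}

This relation is transitive.
It implies $\UU \subset \UU'$, as one sees by considering the families $[E]^1$.

\begin{Lemma}\label{lem:lift}
Suppose that $\UU \in \V$, $\UU' \in \W$, and $\UU \sqsubseteq \UU'$.
\begin{enumerate}
\item Every maximal antichain of $\QQ(\UU)$ in $\V$ is a maximal antichain of $\QQ(\UU')$.
\item For every $\QQ(\UU)$-name $\mathring{g} \in \V$ for a member of $\BS$ there is in $\V$ a countable set $\TT$ of $\UU$-sequences such that, if $c \in \W$ captures every member of $\TT$ for $\UU'$, then $\Vdash_{\QQ(\UU')} c \not\leq^{\ast} \mathring{g}$ holds in $\W$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A maximal antichain of $\QQ(\UU)$ is countable.
Apply Lemma~\ref{lem:main}, using one fixed enumeration of this antichain for all $n$.
The members of $\TT$ are constant sequences, and their values are $\UU'$-positive because $\UU \sqsubseteq \UU'$.
So the identity captures them for $\UU'$, and $(\ast)$ gives (1).

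By (1), a $\QQ(\UU')$-generic filter over $\W$ induces a $\QQ(\UU)$-generic filter over $\V$, so the conclusion of (2) makes sense.
For each $n$ take in $\V$ a maximal antichain of conditions deciding $\mathring{g}(n)$.
Enumerate it as $\langle p_{n,j} : j \in I_n\rangle$, choosing the indices so large that $p_{n,j} \Vdash \mathring{g}(n) \leq j$.
Let $\TT$ be given by Lemma~\ref{lem:main}, and suppose that $c$ captures its members for $\UU'$.
By $(\ast)$, every $p \in \QQ(\UU')$ has, for arbitrarily large $n$, an extension forcing $\mathring{g}(n) < c(n)$.
\end{proof}

\section{A sharper bound for $\covz$}\label{sec:bound}

The inequalities \eqref{eq:new} are proved in this section, which does not depend on the previous one.
We begin by isolating the role of $\bb$ and $\dd$.
The argument is the one used in \cite{RS} and in Lemmas 26 and 27 of \cite{R}, stated in the generality that we need.

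Let a countable set $\Omega$ be partitioned into finite sets $\Omega_k$, and let $\varphi_k$ be a submeasure on $\Omega_k$.
Write $\varphi_k(A)$ for $\varphi_k(A \cap \Omega_k)$.
Assume that $\II = \{A \subset \Omega : \lim_k \varphi_k(A) = 0\}$ is a proper tall ideal.
The main example is $\Omega_k = J_k$, $\varphi_k = d_k$, and $\II = \ZZ$.

\begin{Def}
A sequence $Y = \langle Y_l : l \in \omega\rangle$ of subsets of $\Omega$ is \emph{thin} if $\varphi_k(Y_l) \leq 2^{-l}$ for all $k$ and $l$.
It \emph{hits} $X \subset \Omega$ if $X \cap Y_l$ is infinite for every $l$.
\end{Def}

\begin{Lemma}\label{lem:thin}
\begin{enumerate}
\item If $\mathcal{Y}$ is a set of thin sequences and every $X \in [\Omega]^{\omega}$ is hit by a member of $\mathcal{Y}$, then $\cov^{\ast}(\II) \leq \max\{\bb, |\mathcal{Y}|\}$.
\item If $|\mathcal{G}| < \dd$ and one thin sequence hits all members of $\mathcal{G}$, then some $Z \in \II$ has infinite intersection with all members of $\mathcal{G}$.
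\item Suppose that, in an extension of $\V$, a set $X$ is almost disjoint from all members of $\V \cap \II$ and is hit by a thin sequence from $\V$.
Then this extension contains a dominating real over $\V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For a thin $Y$ and $h \in \BS$ define
\[
Z_{Y,h} = \bigcup\{Y_l \cap \Omega_k : l \in \omega \wedge k < h(l)\}.
\]
If $k \geq h(l)$ for all $l \leq L$, then the finite set $Z_{Y,h} \cap \Omega_k$ is covered by the $Y_l$ with $l > L$, and so $\varphi_k(Z_{Y,h}) \leq 2^{-L}$.
Thus $Z_{Y,h} \in \II$.
If $Y$ hits $X$, let $g_{Y,X}(l)$ be the least $k \geq l$ such that $X \cap Y_l \cap \Omega_k \neq \emptyset$.
Whenever $g_{Y,X}(l) < h(l)$, the set $X \cap Z_{Y,h}$ meets $\Omega_k$ for some $k \geq l$.
Hence
\[
h \not\leq^{\ast} g_{Y,X} \implies |X \cap Z_{Y,h}| = \aleph_0.
\]
For (1), take the sets $Z_{Y,h}$ with $Y \in \mathcal{Y}$ and $h$ in an unbounded family of size $\bb$.
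For (2), choose $h$ which is not dominated by any $g_{Y,X}$ with $X \in \mathcal{G}$.
In (3), $g_{Y,X}$ dominates every $h \in \V \cap \BS$.
\end{proof}

For an infinite cardinal $\theta$, let $\nu$ be the usual product measure on $2^{\theta}$ and $\NN_{\theta}$ its null ideal.
Thus $N \in \NN_\theta$ if, for each $\varepsilon > 0$, $N$ is covered by countably many basic clopen sets whose measures sum to at most $\varepsilon$.
Projecting to the first $\omega$ coordinates shows that $\cov(\NN_{\theta}) \leq \cov(\NN)$ and $\non(\NN) \leq \non(\NN_{\theta})$.

The idea of passing from covers of a set of reals to subsets of a countable set comes from the theory of trace ideals.
Hru\v{s}\'ak and Zapletal~\cite{HZ} used it to obtain bounds with $\dd$ in the place where we have $\bb$.
Until the end of this section, thinness refers to the measures $d_k$.

\begin{Lemma}\label{lem:null}
Let $\omega \leq \theta \leq \cc$.
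One can assign a point $y_X \in 2^{\theta}$ to each $X \in [\omega]^{\omega}$, and a thin sequence $Y^N$ to each $N \in \NN_{\theta}$, so that $Y^N$ hits $X$ whenever $y_X \in N$.
\end{Lemma}
\begin{proof}
Choose distinct $x_\alpha \in 2^{\omega}$ for $\alpha < \theta$.
For $k > 0$ let $b_\alpha(k) < k$ be the number whose binary digits are the first $\lfloor \log_2 k\rfloor$ values of $x_\alpha$.
If $\alpha \neq \beta$, then $b_\alpha(k) \neq b_\beta(k)$ for all large $k$.
Define $\pi : \omega \to 2^{\theta}$ as follows.
For $k > 0$ and $m \in J_k$, $\pi(m)(\alpha)$ is the coefficient of $2^{b_\alpha(k)}$ in the binary expansion of $m$.
The values on $J_0$ are arbitrary.
The lowest $k$ binary digits are independent and uniformly distributed on $J_k$.
So for every basic clopen $C \subset 2^{\theta}$,
\begin{equation}\label{eq:equi}
d_k(\pi^{-1}(C)) = \nu(C) \quad\text{for all but finitely many } k.
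\end{equation}

By compactness, for each infinite $X$ we may choose $y_X \in 2^\theta$ such that every neighborhood of $y_X$ contains $\pi(m)$ for infinitely many $m \in X$.
Given $N \in \NN_\theta$, choose basic clopen sets $C_{l,j}$ such that $N \subset \bigcup_j C_{l,j}$ and $\sum_j \nu(C_{l,j}) \leq 2^{-l}$ for every $l$.
Obtain $Y_{l,j}$ from $\pi^{-1}(C_{l,j})$ by removing the finitely many intervals $J_k$ for which the equality in \eqref{eq:equi} fails.
Put $Y^N_l = \bigcup_j Y_{l,j}$.
Then $d_k(Y^N_l) \leq \sum_j \nu(C_{l,j}) \leq 2^{-l}$ for all $k$, so $Y^N$ is thin.
If $y_X \in N$, then for each $l$ there is $j$ with $y_X \in C_{l,j}$, and $X \cap Y_{l,j}$ is infinite.
\end{proof}

\begin{Theorem}\label{thm:bound}
$\covz \leq \max\{\bb, \cov(\NN_{\cc})\}$ and $\min\{\dd, \non(\NN_{\cc})\} \leq \nonz$.
\end{Theorem}
\begin{proof}
Use Lemma~\ref{lem:null} with $\theta = \cc$.
If $\mathcal{C} \subset \NN_{\cc}$ covers $2^{\cc}$, then every infinite set is hit by some $Y^N$ with $N \in \mathcal{C}$.
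So Lemma~\ref{lem:thin}(1) gives the first inequality.
If $\mathcal{G} \subset [\omega]^{\omega}$ has size less than $\min\{\dd, \non(\NN_{\cc})\}$, then $N = \{y_X : X \in \mathcal{G}\}$ is null and $Y^N$ hits all members of $\mathcal{G}$.
So Lemma~\ref{lem:thin}(2) gives the second.
\end{proof}

Combining this with \eqref{eq:R} and \eqref{eq:HH}, we get the following, which contains \eqref{eq:new}.

\begin{Cor}\label{cor:bound}
\begin{enumerate}
\item $\covz \leq \max\{\bb, \min\{\spr, \cov(\NN_{\cc})\}\}$.
\item $\min\{\dd, \max\{\uu, \non(\NN_{\cc})\}\} \leq \nonz$.
\item $\covz$ lies between the minimum and the maximum of $\bb$ and $\cov(\NN)$, and $\nonz$ lies between the minimum and the maximum of $\dd$ and $\non(\NN)$.
\end{enumerate}
\end{Cor}

The proof also restricts the forcings that can diagonalize $\V \cap \ZZ$.
The next corollary complements Corollaries 31 and 32 of \cite{R}.

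\begin{Cor}\label{cor:random}
A forcing that diagonalizes $\V \cap \ZZ$ adds a dominating real or a random real.
If it is $\sigma$-centered, then it adds a dominating real.
\end{Cor}
\begin{proof}
Define $\pi$ in $\V$ as in Lemma~\ref{lem:null}, with $\theta = \omega$.
In the extension, let $X$ be infinite and almost disjoint from all members of $\V \cap \ZZ$, and choose $y_X$ as before.
If $y_X$ is not random over $\V$, then $y_X \in \bigcap_l \bigcup_j C_{l,j}$ for some system of basic clopen sets in $\V$ with $\sum_j \nu(C_{l,j}) \leq 2^{-l}$.
The resulting thin sequence is in $\V$ and hits $X$, so Lemma~\ref{lem:thin}(3) applies.
The last sentence follows because $\sigma$-centered forcings add no random reals (see \cite{BJ}).
\end{proof}

\begin{remark}\label{rem:strict}
The bounds in \eqref{eq:new} are strict improvements.
We use the following fact from \cite{JS} and \cite{Brendle}.
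If $\kappa$ is regular and uncountable, then a finite support iteration of non-trivial $\sigma$-centered posets of length at least $\kappa$ forces $\cov(\NN) = \aleph_1$ and $\non(\NN) \geq \kappa$.

Brendle and Fischer~\cite{BF} force $\bb = \aleph_1 < \sss = \cc = \aleph_2$ by such an iteration, whose length has cofinality $\omega_2$.
In their model our upper bound is $\aleph_1$.
All earlier upper bounds listed in the introduction are $\aleph_2$, since $\spr$, $\non(\NN)$, $\non(\MM)$, and $\dd$ are at least $\sss$, and $\cov(\EE) \geq \cov(\MM) = \aleph_2$.

Blass and Shelah~\cite{BS} force $\uu = \aleph_1 < \dd = \aleph_2$ by adding $\aleph_2$ Cohen reals and then iterating Mathias--Prikry forcings for $\omega_1$ steps.
In their model our lower bound is $\aleph_2$.
All earlier lower bounds listed in the introduction are $\aleph_1$, since each is at most $\uu$ or at most $\non(\MM)$, and $\non(\MM) = \aleph_1$ there.
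\end{remark}

\section{Separating $\covz$ from $\bb$}\label{sec:con}

We now answer Question 38 of \cite{R}, beginning with its last part.
The first step of our forcing is a version of the poset of $F_\sigma$ filters of Laflamme~\cite{Laf}, which was used in a similar way in \cite{GHM}.

\begin{Theorem}\label{thm:proper}
There is a proper forcing $\PP$ which diagonalizes $\V \cap \ZZ$ and is such that every unbounded family $B \subset \BS$ from $\V$ remains unbounded in $\V^{\PP}$.
\end{Theorem}
\begin{proof}
Let $\FF$ consist of all countable sets $p$ of subsets of $[\omega]^{<\omega}$ such that for some ultrafilter, called a \emph{witness} for $p$, all members of $p$ are positive.
Order $\FF$ by reverse inclusion.
By Lemma~\ref{lem:compact}(1), the union of an increasing sequence of conditions is a condition.
So $\FF$ is $\sigma$-closed.

Let $G$ be $\FF$-generic and put $\UU = \{E \subset \omega : [E]^1 \in \bigcup G\}$.
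If $E$ belongs to a witness for $p$, then $p \cup \{[E]^1\}$ is a condition.
So by genericity $\UU$ contains $E$ or $\omega \setminus E$ for every $E \subset \omega$.
Any finitely many members of $\bigcup G$ have a common witness.
It follows that finite intersections of members of $\UU$ are infinite, and that no $E \in \UU$ is $\XX$-free for any $\XX \in \bigcup G$.
Thus $\UU$ is an ultrafilter in $\V[G]$ and all members of $\bigcup G$ are $\UU$-positive.

Let $\PP = \FF \ast \QQ(\mathring{\UU})$.
By Lemma~\ref{lem:basic}, $\PP$ is proper and diagonalizes $\V \cap \ZZ$.
Fix an unbounded family $B \in \V$.

\begin{Claim}\label{claim:generic}
In $\V[G]$, for every countable set $\TT$ of $\UU$-sequences there is $c \in B$ which captures every member of $\TT$ for $\UU$.
\end{Claim}
\begin{proof}
As $\FF$ is $\sigma$-closed, $\TT$ belongs to $\V$ and is countable there.
Work in $\V$, and let $p$ be any condition forcing that the members of $\TT$ are $\mathring{\UU}$-sequences.
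It suffices to extend $p$ to a condition which forces the conclusion.

Let $\UU_0$ be a witness for $p$.
Every term $\XX$ of a member of $\TT$ is $\UU_0$-positive.
Otherwise some $E \in \UU_0$ would be $\XX$-free, and $p \cup \{[E]^1\}$ would force that $\XX$ is not $\mathring{\UU}$-positive.
Let $\TT'$ consist of the members of $\TT$ and the constant sequences with values in $p$.
This is a countable set of $\UU_0$-sequences.
Let $H$ be the countable set given by Lemma~\ref{lem:capture} for $\TT'$.
Since $H$ is bounded and $B$ is not, there is $c \in B$ with $c \not\leq^{\ast} h$ for all $h \in H$.
So there is an ultrafilter $\UU_1$ for which $c$ captures all members of $\TT'$.
Then $\UU_1$ is a witness for
\[
p \cup \{\bar{\XX}[c, N] : \bar{\XX} \in \TT \wedge N \in \omega\},
\]
and this condition forces that $c$ captures all members of $\TT$ for $\mathring{\UU}$.
\end{proof}

Now let $\mathring{g} \in \V[G]$ be a $\QQ(\UU)$-name for a member of $\BS$.
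Apply Lemma~\ref{lem:lift}(2), with both models equal to $\V[G]$ and with $\UU' = \UU$.
By Claim~\ref{claim:generic} there is $c \in B$ such that $\Vdash_{\QQ(\UU)} c \not\leq^{\ast} \mathring{g}$.
Hence $B$ remains unbounded.
\end{proof}

For the other two parts of the question we use a matrix iteration, a method due to Blass and Shelah~\cite{BS}.
Write $\PP \lessdot \PP'$ if $\PP$ is a complete suborder of $\PP'$.
We need two standard facts about such iterations, which we quote without proof; see \cite{BS}, \cite{BF}, and \cite{Mejia}.

\begin{Lemma}\label{lem:matrix}
\begin{enumerate}
\item Let $\PP \lessdot \PP'$.
Let $\mathring{\QQ}$ be a $\PP$-name and $\mathring{\QQ}'$ a $\PP'$-name for posets.
Suppose $\PP'$ forces that $\mathring{\QQ}$ is a suborder of $\mathring{\QQ}'$ with the same compatibility relation, and that every maximal antichain of $\mathring{\QQ}$ in $\V^{\PP}$ is maximal in $\mathring{\QQ}'$.
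Then $\PP \ast \mathring{\QQ} \lessdot \PP' \ast \mathring{\QQ}'$.
\item Let $\xi$ be a limit ordinal.
Let $\langle \PP_\eta : \eta \leq \xi\rangle$ and $\langle \PP'_\eta : \eta \leq \xi\rangle$ be finite support iterations, where $\PP_0$ and $\PP'_0$ need not be trivial, such that $\PP_\eta \lessdot \PP'_\eta$ for all $\eta < \xi$.
Then $\PP_\xi \lessdot \PP'_\xi$.
If in addition $\mathring{c}$ is a $\PP'_0$-name and each $\PP'_\eta$ with $\eta < \xi$ forces that $\mathring{c}$ is unbounded over $\V^{\PP_\eta}$, then $\PP'_\xi$ forces that $\mathring{c}$ is unbounded over $\V^{\PP_\xi}$.
\end{enumerate}
\end{Lemma}

\begin{Theorem}\label{thm:matrix}
Let $\kappa$ and $\lambda$ be uncountable regular cardinals.
There is a c.c.c.\ poset which forces that $\bb \leq \kappa \leq \dd$ and $\covz = \nonz = \non(\MM) = \cov(\MM) = \lambda$.
\end{Theorem}
\begin{proof}
For each $\alpha \leq \kappa$ we define a finite support iteration $\langle \PP_{\alpha,\xi} : \xi \leq \lambda\rangle$ of c.c.c.\ posets.
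Write $\V_{\alpha,\xi}$ for the extension by $\PP_{\alpha,\xi}$.
Let $\PP_{\alpha,0}$ be the poset of finite partial functions from $\alpha \times \omega$ to $\omega$.
For $\alpha < \kappa$, let $c_\alpha \in \V_{\alpha+1,0}$ be the Cohen real added at coordinate $\alpha$.
At successor stages we will have
\[
\PP_{\alpha,\xi+1} = \PP_{\alpha,\xi} \ast \QQ(\mathring{\UU}_{\alpha,\xi}),
\]
where $\mathring{\UU}_{\alpha,\xi}$ is a $\PP_{\alpha,\xi}$-name for an ultrafilter.
Conditions of $\QQ(\UU_{\alpha,\xi})$ are coded by reals, and we always represent them by nice names.
The following will be maintained by induction on $\xi \leq \lambda$:
\begin{itemize}
\item[(a)] $\PP_{\alpha,\xi} \lessdot \PP_{\beta,\xi}$ for $\alpha < \beta \leq \kappa$;
\item[(b)] for $\alpha < \kappa$, $\PP_{\alpha+1,\xi}$ forces that $c_\alpha$ is unbounded over $\V_{\alpha,\xi}$;
\item[(c)] $\PP_{\kappa,\xi} = \bigcup_{\alpha < \kappa} \PP_{\alpha,\xi}$.
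\end{itemize}
These are clear for $\xi = 0$.
At a limit $\xi$, (a) and (b) follow from Lemma~\ref{lem:matrix}(2), and (c) holds because we take direct limits.

Assume (a)--(c) for some $\xi < \lambda$.
By recursion on $\alpha \leq \kappa$ we choose names for ultrafilters $\UU_{\alpha,\xi} \in \V_{\alpha,\xi}$ so that it is forced that
\begin{itemize}
\item[(d)] $\UU_{\beta,\xi} \sqsubseteq \UU_{\alpha,\xi}$ for $\beta < \alpha$;
\item[(e)] $c_\alpha$ captures every $\UU_{\alpha,\xi}$-sequence from $\V_{\alpha,\xi}$ for $\UU_{\alpha+1,\xi}$, when $\alpha < \kappa$.
\end{itemize}
Let $\UU_{0,\xi}$ be arbitrary.
Given $\UU_{\alpha,\xi}$, apply Lemma~\ref{lem:capture} in $\V_{\alpha,\xi}$ to the set of all $\UU_{\alpha,\xi}$-sequences.
By (b), $c_\alpha$ is not dominated by any member of the resulting set $H$.
So there is $\UU_{\alpha+1,\xi} \in \V_{\alpha+1,\xi}$ satisfying (e).
Applying (e) to constant sequences shows that $\UU_{\alpha,\xi} \sqsubseteq \UU_{\alpha+1,\xi}$, and (d) follows by transitivity.

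Suppose next that $\alpha \leq \kappa$ is a limit, and work in $\V_{\alpha,\xi}$.
For $\beta < \alpha$ let $\mathfrak{X}_\beta$ be the set of $\UU_{\beta,\xi}$-positive families in $\V_{\beta,\xi}$.
The sequence $\langle \mathfrak{X}_\beta : \beta < \alpha\rangle$ belongs to $\V_{\alpha,\xi}$, and it is increasing by (d).
So any finite list $\XX^0, \dotsc, \XX^{r-1}$ of members of $\bigcup_{\beta<\alpha} \mathfrak{X}_\beta$ lies in a single $\mathfrak{X}_\beta$.
Lemma~\ref{lem:compact}(2), applied in $\V_{\beta,\xi}$, shows that even in $\V_{\alpha,\xi}$ there are no $\XX^i$-free sets $E_i$ whose union is cofinite.
By Lemma~\ref{lem:compact}(1) there is an ultrafilter $\UU_{\alpha,\xi}$ for which all members of $\bigcup_{\beta<\alpha} \mathfrak{X}_\beta$ are positive.
This gives (d) and completes the recursion.

We check (a)--(c) for $\xi + 1$.
Clause (a) follows from (d), Lemma~\ref{lem:lift}(1), and Lemma~\ref{lem:matrix}(1).
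Clause (b) follows from (e) and Lemma~\ref{lem:lift}(2).
For (c), let $\langle p, \mathring{q}\rangle \in \PP_{\kappa,\xi+1}$.
The nice name $\mathring{q}$ involves only countably many conditions.
So by (c) for $\xi$ there is $\alpha < \kappa$ such that $p \in \PP_{\alpha,\xi}$ and $\mathring{q}$ is a $\PP_{\alpha,\xi}$-name.
Since $\UU_{\alpha,\xi} \subset \UU_{\kappa,\xi}$, a pair from $\V_{\alpha,\xi}$ is in $\QQ(\UU_{\kappa,\xi})$ if and only if it is in $\QQ(\UU_{\alpha,\xi})$.
Hence $\langle p, \mathring{q}\rangle \in \PP_{\alpha,\xi+1}$.

We claim that $\PP_{\kappa,\lambda}$ is as required.
Work in $\V_{\kappa,\lambda}$.
By (c), the c.c.c., and the regularity of $\kappa$, for any set of fewer than $\kappa$ members of $\BS$ there is $\alpha < \kappa$ such that all of them lie in $\V_{\alpha,\lambda}$.
By (b), none of them dominates $c_\alpha$.
This shows that $\kappa \leq \dd$.
It also shows that $\{c_\alpha : \alpha < \kappa\}$ is unbounded, so $\bb \leq \kappa$.

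For $\xi < \lambda$, Lemma~\ref{lem:basic}(3) provides an infinite $X_\xi \in \V_{\kappa,\xi+1}$ which is almost disjoint from all members of $\V_{\kappa,\xi} \cap \ZZ$.
For any set of fewer than $\lambda$ reals there is $\xi < \lambda$ such that all of them lie in $\V_{\kappa,\xi}$.
Therefore $\lambda \leq \covz$, and $\{X_\xi : \xi < \lambda\}$ witnesses that $\nonz \leq \lambda$.
Finally, the iteration adds Cohen reals cofinally often, so $\non(\MM) \leq \lambda \leq \cov(\MM)$.
As $\covz \leq \non(\MM)$ and $\cov(\MM) \leq \nonz$ by \cite{HH}, all four cardinals are equal to $\lambda$.
\end{proof}

\begin{Cor}\label{cor:con}
Each of the following is consistent with ZFC:
\begin{enumerate}
\item $\aleph_1 = \bb < \covz = \min\{\spr, \cov(\NN)\}$;
\item $\aleph_1 = \nonz = \max\{\uu, \non(\NN)\} < \dd$.
\end{enumerate}
\end{Cor}
\begin{proof}
For (1), apply Theorem~\ref{thm:matrix} with $\kappa = \aleph_1 < \lambda$.
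Since $\bb < \covz = \lambda$, \eqref{eq:new} gives $\lambda \leq \min\{\spr, \cov(\NN)\}$.
On the other hand $\cov(\NN) \leq \non(\MM) = \lambda$.
For (2), take $\lambda = \aleph_1 < \kappa$.
Since $\nonz = \aleph_1 < \dd$, \eqref{eq:new} gives $\uu = \non(\NN) = \aleph_1$.
\end{proof}

Suppose that a tall ideal $\II$ on $\omega$ is Kat\v{e}tov below $\ZZ$, meaning that for some $f \in \BS$, $f^{-1}(A) \in \ZZ$ for all $A \in \II$.
Taking images under $f$ shows that the forcing of Theorem~\ref{thm:proper} diagonalizes $\V \cap \II$.
Similarly $\covz \leq \cov^{\ast}(\II)$ and $\non^{\ast}(\II) \leq \nonz$.
By a theorem of Hru\v{s}\'ak~\cite{Hr}, this applies to every tall non-pathological analytic P-ideal.
Our last result shows that it cannot be extended to all tall analytic P-ideals.

\begin{Theorem}\label{thm:path}
There is a tall $F_{\sigma\delta}$ P-ideal $\II$ such that $\cov^{\ast}(\II) \leq \bb$, $\dd \leq \non^{\ast}(\II)$, and every forcing which diagonalizes $\V \cap \II$ adds a dominating real.
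\end{Theorem}
\begin{proof}
Let $\Omega_k = \prod_{n<k} [k]^{\leq 2^n}$ and $\Omega = \bigcup_k \Omega_k$.
For $n, i < k$ put $W^k_{n,i} = \{x \in \Omega_k : i \notin x(n)\}$.
The \emph{weight} of a set $F \subset k \times k$ is $\sum_{\langle n,i\rangle \in F} 2^{-n}$.
For $A \subset \Omega_k$, let $\varphi_k(A)$ be the minimum of $1$ and the weights of all $F$ such that $A \subset \bigcup_{\langle n,i\rangle \in F} W^k_{n,i}$.
This is a submeasure.
Let $\II = \{A \subset \Omega : \lim_k \varphi_k(A) = 0\}$.

If $F$ has weight less than $1$, then $x(n) = \{i : \langle n,i\rangle \in F\}$ defines a point of $\Omega_k$ which is not in any $W^k_{n,i}$ with $\langle n,i\rangle \in F$.
So $\varphi_k(\Omega_k) = 1$ and $\II$ is proper.
It is the exhaustive ideal of the lower semicontinuous submeasure $\sup_k \varphi_k$, and hence an $F_{\sigma\delta}$ P-ideal.
If $k \geq 2$, $x \in \Omega_k$, and $2^n < k \leq 2^{n+1}$, then $x(n) \neq k$, so $\varphi_k(\{x\}) \leq 2^{-n} \leq 2/k$.
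Thus every set with at most one point in each $\Omega_k$ belongs to $\II$, and $\II$ is tall.

For $g \in \BS$ define
\[
Y^g_l = \bigcup\{W^k_{n,g(n)} : k \in \omega \wedge l < n < k \wedge g(n) < k\}.
\]
Then $\varphi_k(Y^g_l) \leq \sum_{n>l} 2^{-n} = 2^{-l}$, so $Y^g$ is thin.
Given an infinite $X \subset \Omega$, use compactness to choose distinct $x_j \in X$ such that, for every $n$, the sets $x_j(n)$ converge in $\Pset(\omega)$ to some $S(n)$.
This makes sense because the lengths of the $x_j$ tend to infinity.
We have $|S(n)| \leq 2^n$, so we may put $f_X(n) = \max(S(n) \cup \{0\})$.
If $n > l$ and $g(n) > f_X(n)$, then $g(n) \notin x_j(n)$ for all large $j$, and so $x_j \in Y^g_l$ for all large $j$.
Consequently $Y^g$ hits $X$ whenever $g \not\leq^{\ast} f_X$.

Letting $g$ range over an unbounded family, we get $\cov^{\ast}(\II) \leq \bb$ from Lemma~\ref{lem:thin}(1).
Given fewer than $\dd$ infinite sets $X$, a single $g$ is not dominated by any of the $f_X$, so Lemma~\ref{lem:thin}(2) gives $\dd \leq \non^{\ast}(\II)$.
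Finally, suppose that in some extension $X$ is infinite and almost disjoint from all members of $\V \cap \II$.
Either $f_X$ is dominating over $\V$, or $Y^g$ hits $X$ for some $g \in \V$ and Lemma~\ref{lem:thin}(3) applies.
\end{proof}

\section{Questions}

We do not know whether $\spr$ can be replaced by $\sss$ in our upper bound.
This would follow from a positive answer to either part of Question 19 of \cite{R}.
We also do not know whether the equality in Corollary~\ref{cor:con}(1) reflects a theorem of ZFC.

\begin{Question}
Is $\covz \leq \max\{\bb, \sss\}$?
Does $\bb < \covz$ imply that $\covz = \min\{\spr, \cov(\NN_{\cc})\}$?
\end{Question}

Theorems~\ref{thm:proper} and~\ref{thm:path} suggest a classification problem.

\begin{Question}
Which tall analytic P-ideals can be diagonalized without adding a dominating real?
\end{Question}

\end{document}
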